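\documentclass[pra,amsmath,amssymb,showpacs]{revtex4}

\newcommand*{\mO}{\text{O}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cT}{\mathcal{T}}

\begin{document}

\title{Exact three-body treatment of the threshold behavior of muon transfer from muonic hydrogen to oxygen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The low-energy behavior of muon transfer from ground-state muonic hydrogen to an oxygen nucleus is derived from the complete three-body Coulomb Hamiltonian, for every total angular momentum $J$ and without truncating the channel expansion. Each transfer amplitude is proved to be the product of a factor common to all final states and of an element of a unitary matrix which is infinitely differentiable in the energy, threshold included. Unless the transfer vanishes accidentally at zero energy, two consequences follow. The total probability obeys the Wigner law, with explicit corrections of relative order $k$ and $k^2\ln k$. The relative populations of the final states contain no threshold singularity at any order, and no selection rule is needed for this. A screening potential acting on the reactants beyond a distance $R_s$ changes the unitary matrix by less than any power of $1/R_s$, away from at most finitely many energies.
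\end{abstract}

\pacs{36.10.Dr}
\maketitle

\section{Introduction}

Muon transfer from muonic hydrogen to oxygen provides the signal in the FAMU measurement of the hyperfine splitting of muonic hydrogen, and the energy dependence of its rate has now been extracted from experiment \cite{Stoi,Bora}. Theoretical descriptions start from the three-body reaction
\begin{equation}\label{reac}
(p\mu)_{1s}+\mO^{8+}\to p+(\mu\mO)^{7+}_{n\ell}.
\end{equation}

Dupays \emph{et al.} \cite{Dupa} solved 88 coupled equations for this reaction at total angular momentum $J=0$. They observed that the transfer probability follows the Wigner law below about $10^{-2}$ eV, and that the relative populations of the $\ell$ levels hardly change with energy. They ascribed the second observation to an approximate selection rule for a hyperspherical elliptic quantum number. Later calculations included $J>0$ \cite{Dupa2,Le,Roma} and electron screening \cite{Le,Roma}. They found a $p$-wave maximum at or below about 0.1 eV and a strong sensitivity to the long-range potential: in Ref.~\cite{Le}, screening lowers the room-temperature rate about fivefold. The most recent of these calculations \cite{Roma} does not resolve the final states.

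The analytical understanding of such results rests on models. The threshold laws \cite{Wign} and their polarization corrections \cite{OMal} are obtained with uncoupled channels outside a reaction zone. The same is true of quantum defect theory \cite{Mies,Gao,Jach}, including its version with resolved products \cite{Hazr}, which is the closest physical antecedent of the present work. In reaction (\ref{reac}), however, the couplings decrease only as $R^{-2}$, both among the degenerate product states and between the entrance channel and infinitely many closed channels. For the complete Hamiltonian, the most advanced results known to us are those of Skibsted and Wang \cite{Skib}. They concern the leading behavior of the resolvent and of scattering quantities at a two-cluster threshold, including the absence of transmission in the zero-energy limit. To our knowledge, neither the partial-wave threshold expansion of a rearrangement probability nor the regularity of its branching ratios has been proved for a three-body Coulomb system with a neutral reactant.

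We obtain both here, for every $J$. The main result is the exact factorization (\ref{fact}) of the transfer amplitudes. It leads to Eq.~(\ref{pop}) for the final-state populations, to the threshold law (\ref{law}), and to the bound (\ref{scr}) on the effect of screening. No numerical calculation is involved.

The proof eliminates the closed channels at large distances to all orders in $1/R$, uniformly down to zero energy. This extends a procedure long used in electron-atom scattering \cite{Cast,Burk}. A weighted estimate, also uniform in energy, then turns these asymptotic solutions into exact ones. The idea of defining a scattering matrix with waves that stay regular at threshold is taken from quantum defect theory. It has been made rigorous for waveguides, where the couplings vanish or decay exponentially at infinity \cite{Plam}.

Section II constructs the exact solutions and proves that they depend smoothly on the energy. Section III derives the consequences for the transfer probabilities. Section IV sums up and states what remains open.

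\section{Methodology}

We use mass-scaled Jacobi vectors $(\mathbf R_\lambda,\mathbf r_\lambda)$, with $\lambda=1$ for $(p\mu)+\mO$ and $\lambda=2$ for $p+(\mu\mO)$. The scaling mass $m$ is the reduced mass of the reactants, and $\hbar=2m=1$. The unit of length is arbitrary. The collision energy is then $E=k^2$, and the Hamiltonian is
\begin{equation}\label{H}
H=-\Delta-\frac{z_1}{r_1}-\frac{z_2}{r_2}+\frac{z_3}{r_3}+\epsilon_\infty+U .
\end{equation}
Here $\Delta$ is the six-dimensional Laplacian, $r_3$ is the scaled distance between the nuclei, the $z_i$ are positive, and $U$ is a screening term specified below. The constant $\epsilon_\infty=z_1^2/4$ puts the entrance threshold at zero. The two atoms are described by $h_\lambda=-\Delta_{\mathbf r_\lambda}-z_\lambda/r_\lambda+\epsilon_\infty$. The thresholds nearest to zero are those of $(\mu\mO)_{n=8}$ and $(\mu\mO)_{n=9}$, at $-265$ eV and $321$ eV. We fix a positive $E_1$ below the latter and consider $0\le E\le E_1$.

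Let $\Gamma_\lambda$ be the cone $r_\lambda\le2\kappa R_\lambda$. We take $\kappa$ so small that, apart from the origin, the two cones are disjoint and $\Gamma_\lambda$ contains no Coulomb singularity other than $r_\lambda=0$. The term $U$ vanishes outside $\Gamma_1$. Inside, it is a real smooth function of $R_1$ such that
\begin{equation}\label{U}
U(R)=0\quad(R\le R_s),\qquad \left|\frac{d^jU}{dR^j}\right|\le \frac{M_j}{R^{2+j}}\quad(j\ge0),
\end{equation}
with $R_s\ge2$ and fixed constants $M_j$. The bare nucleus corresponds to $U=0$.

In $\Gamma_\lambda$, dropping the index on the coordinates, we have
\begin{equation}\label{Hc}
H=-\frac1R\frac{\partial^2}{\partial R^2}R+h_\lambda+\frac{q_\lambda}{R}+W,\qquad W\sim\sum_{j\ge2}W_j ,
\end{equation}
with $q_1=0$ and $q_2>0$. The first term of the series is $W_2=(\mathbf L^2+D)/R^2+U$, where $\mathbf L$ is the angular momentum of $\mathbf R$, $D\propto r\cos\gamma$ is the dipole coupling, and $\gamma$ is the Jacobi angle. The other terms are the multipoles $W_j\propto r^{j-1}P_{j-1}(\cos\gamma)/R^j$. The remainder after $W_j$ is $O(r^j/R^{j+1})$.

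We fix $J$, the projection $M_J=0$ and the parity $(-1)^J$. The channel functions $Y_c(\mathbf r,\hat{\mathbf R})$, which are eigenfunctions of $h_\lambda$ and $\mathbf L^2$, can then be chosen real and orthonormal. The entrance channel is $c=0$. The open product channels $f=(n,\ell,L)$ are numbered from 1 to $N$. Channel $c$ has threshold $\epsilon_c$ and wave number $k_c=(E-\epsilon_c)^{1/2}$. Round brackets denote the scalar product at fixed $R$, angular brackets the full one, and primes derivatives in $R$.

In place of the hyper-radius we use a smooth positive function $\rho$, invariant under rotations and inversion. It is homogeneous of degree one at large distances and equals $R_\lambda$ in $\Gamma_\lambda$ for $R_\lambda\ge1$. We write
\begin{equation}
\|w\|_s=\|\rho^sw\|_{L^2}.
\end{equation}
A function is called tempered if this norm is finite for some real $s$, and rapidly decreasing if it is finite for all $s$. We also choose smooth cutoffs $\chi_\lambda(R_\lambda,r_\lambda)$ between 0 and 1, supported in $\Gamma_\lambda\cap\{R_\lambda>1\}$. For $R_\lambda>2$ they depend only on $r_\lambda/R_\lambda$ and equal 1 when $r_\lambda\le\kappa R_\lambda$. We set $\chi_0=1-\chi_1-\chi_2$.

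The first step is to construct waves $\Phi_c^\pm$ that solve the Schr\"odinger equation up to a rapidly decreasing error. In a product channel we take
\begin{equation}\label{Phif}
\Phi_f^+=\frac{\chi_2}{R\sqrt{k_f}}\,e^{i(k_fR-\eta_f\ln2k_fR)}\sum_{j\ge0}\frac{X_j}{R^j},\qquad \Phi_f^-=\overline{\Phi_f^+},
\end{equation}
with $\eta_f=q_2/2k_f$ and $X_0=Y_f$. Substitution in Eq.~(\ref{Hc}) gives
\begin{equation}
(h_2-\epsilon_f)X_j+2ik_f(j-1)X_{j-1}=\text{terms in }X_0,\dots,X_{j-2}.
\end{equation}
For $j=1$ this says that $X_1$ lies in the degenerate shell of energy $\epsilon_f$. For $j\ge2$, the projection on that shell fixes the part of $X_{j-1}$ inside it, and the complementary projection fixes the part of $X_j$ outside it. Since $k_f$ stays away from zero, every $X_j$ is smooth in $E$. Each contains finitely many angular momenta. Each also decays exponentially in $r$, together with its gradient, because the reduced resolvent at an isolated eigenvalue preserves sufficiently slow exponential decay \cite{Comb}.

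In the entrance channel this recursion would divide by $k$. We set instead
\begin{equation}\label{Phi0}
\Phi_0^\pm=\frac{\chi_1}{R}\left(A\,u^\pm+B\,u^{\pm\prime}\right),
\end{equation}
where $u^\pm$ solve a radial equation with a real potential $V(R,E)$, still to be determined:
\begin{equation}\label{rad}
-u''+V(R,E)\,u=E\,u,\qquad u^\pm(1)=1,\quad u^{\pm\prime}(1)=\pm i .
\end{equation}
The real functions $A$ and $B$ depend on all the coordinates and on $E$. Equating to zero the coefficients of $u$ and $u'$ in the Schr\"odinger equation, we get
\begin{subequations}\label{AB}
\begin{align}
(h_1+W-V)A&=A''+V'B+2(V-E)B',\label{ABa}\\
(h_1+W-V)B&=B''+2A'.\label{ABb}
\end{align}
\end{subequations}

We say that a term has order $j$ if its $p$th derivative in $R$ is $O(R^{-j-p})$ for every $p$. Thus $W_j$ has order $j$. We look for series
\begin{equation}
A\sim Y_0+\sum_{j\ge2}A_j,\qquad B\sim\sum_{j\ge3}B_j,\qquad V\sim\sum_{j\ge2}V_j,\qquad (Y_0,B_j)=0,
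\end{equation}
and write $[\,\cdot\,]_j$ for the terms of order $j$ in a product. Suppose that all terms of order lower than $j$ are known. At order $j$, Eq.~(\ref{ABa}) prescribes $h_1A_j-V_jY_0$. The kernel of $h_1$ is spanned by $Y_0$, so this fixes $V_j$ and the part of $A_j$ orthogonal to $Y_0$. For the remaining part we take
\begin{equation}\label{int}
(Y_0,A_j)=-\frac12\int_R^\infty\big(Y_0,[WB]_{j+1}\big)\,d\tilde R ,
\end{equation}
which involves only the $B_i$ with $i<j$. With this choice, the projection of Eq.~(\ref{ABb}) on $Y_0$ holds at order $j+1$. At order $j$ that projection holds by the previous step, and the rest of Eq.~(\ref{ABb}) fixes $B_j$. No division by $k$ occurs, and all the terms are polynomials in $E$. They decay in $r$ for the same reason as the $X_j$.

The first terms are $V_2=J(J+1)/R^2+U$, $A_2=-h_1^{-1}DY_0/R^2$, $V_3=0$ and $A_3=-h_1^{-1}W_3Y_0$. Next, $V_4=(DY_0,A_2)/R^2$. The term $V_5$ vanishes because $Y_0$, $A_2$ and $A_3$ have $\ell=0$, 1 and 2, respectively. Hence
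\begin{equation}\label{V}
V=\frac{J(J+1)}{R^2}+U-\frac{b^2}{R^4}+O(R^{-6}),\qquad b^2=(DY_0,h_1^{-1}DY_0),
\end{equation}
and all energy derivatives of $V$ are $O(R^{-6})$. In ordinary units $b^2=m\alpha_dZ^2e^2/\hbar^2$, where $\alpha_d$ is the polarizability of $(p\mu)_{1s}$ and $Z=8$. This gives $b\simeq0.155$ \AA\ and $\hbar^2/2mb^2\simeq0.083$ eV.

Since $h_1+W-V$ is symmetric, Eqs.~(\ref{AB}) imply $\cN'=0$ order by order, where
\begin{equation}\label{N}
\cN=(A,A)+(A,B')-(A',B)-(V-E)(B,B).
\end{equation}
Therefore $\cN=1$ to all orders. This identity expresses $(Y_0,A_j)$ through lower terms without the integration (\ref{int}). Consequently every term at a given $R$ depends only on the values of $U$ near that $R$.

The series, including the one in Eq.~(\ref{Phif}), need not converge. We sum them by Borel's procedure \cite{Horm}: after the leading term, the $j$th term is switched on smoothly beyond a radius which increases fast enough with $j$. These radii can be chosen independent of $E$ and $U$. The sums have the given asymptotic expansions, which may be differentiated in $R$ and $E$.

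The functions $u^\pm$ and all their energy derivatives are bounded by powers of $R$, uniformly in $E$ and $U$. Indeed, if $u''=(V-E)u+y$, then the quantity $Q=[\,|u'|^2+(E+R^{-2})|u|^2]^{1/2}$ obeys $Q'\le CQ/R+|y|$, because $V=O(R^{-2})$. Each energy derivative of $u^\pm$ satisfies such an equation, with $y$ made of lower derivatives. Moreover, the derivatives of $\chi_\lambda$ are supported either in a bounded region or where $r\ge\kappa R$, and there the internal functions are exponentially small. It follows that the $\Phi_c^\pm$ are tempered and that
\begin{equation}\label{g}
g_c^\pm(E)=(H-E)\Phi_c^\pm\quad\text{satisfies}\quad\|\partial_E^pg_c^\pm\|_s\le C_{p,s}
\end{equation}
for all $p$ and $s$, uniformly in $U$ and in $0\le E\le E_1$.

For tempered functions which $H-E$ maps to rapidly decreasing ones, we define the flux form
\begin{equation}
\omega(\Psi,\tilde\Psi)=\langle(H-E)\Psi|\tilde\Psi\rangle-\langle\Psi|(H-E)\tilde\Psi\rangle .
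\end{equation}
It vanishes if both functions are solutions and, by Green's formula, if one of them is rapidly decreasing. For two of the waves $\Phi_c^\pm$ it is the limit of their radial Wronskian as $R\to\infty$. In the entrance channel, that Wronskian is asymptotically $\cN$ times the Wronskian of the functions $u^\pm$. Thus
\begin{equation}\label{flux}
\omega(\Phi_c^\pm,\Phi_{c'}^\pm)=\pm2i\,\delta_{cc'},\qquad\omega(\Phi_c^+,\Phi_{c'}^-)=0 ,
\end{equation}
even at $E=0$.

The second step is to estimate a function $w$, locally in the domain of $H$, in terms of $g=(H-E)w$. We use the identity
\begin{equation}\label{ims}
\text{Re}\,\langle\sigma^2v|(K-E)v\rangle=\langle\sigma v|(K-E)\sigma v\rangle-\|(\nabla\sigma)v\|^2,
\end{equation}
valid for a Schr\"odinger operator $K$ and a real weight $\sigma$. The weight is first cut off at large distances and the cutoff is then removed. In the bounds that follow, the left side is therefore finite whenever the right side is. Coulomb potentials have relative form bound zero with respect to $-\Delta$, so the choice $K=H$ and $\sigma=\rho^t$ gives, for real $t$,
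\begin{equation}\label{grad}
\|\nabla w\|_t\le C_t\left(\|g\|_t+\|w\|_t\right).
\end{equation}

We split $\chi_\lambda w=\sum_cY_c\,v_c(R)/R+w_\lambda$. The sum runs over those of the channels $0,\dots,N$ that belong to arrangement $\lambda$, and $w_\lambda$ is orthogonal to them. We apply Eq.~(\ref{ims}) to $\chi_0w$ with $K=-\Delta+z_3/r_3+\epsilon_\infty$ and $\sigma=\rho^t$. We apply it to $w_\lambda$ with $K=-\Delta_{\mathbf R}+h_\lambda$ and $\sigma=R^t$. In both cases $K-E$ is bounded below by a positive constant on the functions concerned. The omitted potentials and the derivatives of the cutoffs are $O(1/\rho)$ at infinity, and the local Coulomb singularities are controlled by $\nabla w$. With Eq.~(\ref{grad}) we obtain
\begin{equation}\label{closed}
\|\chi_0w\|_t+\sum_\lambda\|R_\lambda^tw_\lambda\|\le C_t\left(\|g\|_t+\|w\|_{t-1}\right).
\end{equation}

The remaining components satisfy
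\begin{equation}\label{open}
-v_c''+\left(\frac{q_\lambda}{R}-k_c^2\right)v_c=y_c,\qquad y_c=R\,\big(Y_c,\ \chi_\lambda g-[\Delta,\chi_\lambda]w-W\chi_\lambda w\big).
\end{equation}
The norm of $WY_c$, restricted to the cone, is at most $C_0/R^2$. Outside a bounded region, the commutator is supported where $Y_c$ is exponentially small. Hence, in the norm of $L^2(dR)$,
\begin{equation}\label{y}
\|R^ty_c\|\le C_0\|w\|_{t-2}+C_t\left(\|g\|_t+\|w\|_{t-3}\right).
\end{equation}
The constant $C_0$ does not depend on $t$, because $\rho=R$ on the support of $\chi_\lambda$.

These bounds imply that there is an $s_0\ge3$ such that, for all $s\ge s_0$ and all $w$ with $\|w\|_{s_0-2}<\infty$,
\begin{equation}\label{apriori}
\|w\|_{s-2}\le C_s\left(\|(H-E)w\|_s+\|w\|_0\right),
\end{equation}
uniformly in $U$ and in $0\le E\le E_1$. To prove this, note that Eq.~(\ref{open}) has no nonzero square-integrable homogeneous solution. It can therefore be integrated from infinity, which gives
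\begin{equation}\label{volt}
|v_c(R)|\le C_1\int_R^\infty(\tilde R-R)\,|y_c(\tilde R)|\,d\tilde R .
\end{equation}
For $c=0$ the kernel is $\sin[k(\tilde R-R)]/k$, so the bound holds uniformly down to $k=0$. For product channels the kernel vanishes at $\tilde R=R$, and it has a bounded derivative because the Coulomb functions and their derivatives are bounded for $R\ge1$.

If a weight obeys $R\sigma'/\sigma\ge\nu>1/2$, an integration by parts gives Hardy's inequality
\begin{equation}\label{hardy}
\Big\|\frac{\sigma}{R}\int_R^\infty y\,d\tilde R\Big\|\le\frac{\|\sigma y\|}{\nu-1/2}.
\end{equation}
We take $\sigma=\rho^s(1+\delta\rho)^{s_0-s}$ with $\delta>0$, for which $\nu=s_0$ and $\|\sigma\rho^{-2}w\|$ is finite. The extra factor has a logarithmic gradient $O(1/\rho)$, so Eqs.~(\ref{grad}), (\ref{closed}) and (\ref{y}) hold with it, uniformly in $\delta$. We apply Eq.~(\ref{hardy}) twice to Eq.~(\ref{volt}), use Eq.~(\ref{y}), and add Eq.~(\ref{closed}) with $t=s-2$. The result is
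\begin{equation}
\|\sigma\rho^{-2}w\|\le\frac{(N+1)C_0C_1}{(s_0-3/2)^2}\,\|\sigma\rho^{-2}w\|+C_s\left(\|g\|_s+\|\sigma\rho^{-3}w\|\right).
\end{equation}
We choose $s_0$ so that the first coefficient is less than $1/2$. The last term is bounded by $\frac14\|\sigma\rho^{-2}w\|$ outside a large ball and by a multiple of $\|w\|_0$ inside it. Letting $\delta\to0$ proves Eq.~(\ref{apriori}).

At a fixed $E>0$, the same bounds show that every tempered solution of $(H-E)\Psi=0$ has the form
\begin{equation}\label{form}
\Psi=\sum_{c=0}^N\left(\alpha_c\Phi_c^-+\beta_c\Phi_c^+\right)+w,\qquad w\text{ rapidly decreasing}.
\end{equation}
Suppose that $\|\Psi\|_{t-1}<\infty$ for an integer $t$. Then the left side of Eq.~(\ref{closed}) is finite, and $R^{t+1}y_c$ is square integrable. All homogeneous solutions of Eq.~(\ref{open}) are now bounded, so variation of constants loses only one power of $R$. If $t<0$, we integrate from $R=1$, and the corresponding Hardy inequality gives $\|\Psi\|_t<\infty$. We repeat this until $t=0$. Then $y_c$ is integrable, and $v_c$ is an oscillating homogeneous solution plus a square-integrable function. Subtracting the matching combination of the $\Phi_c^\pm$ leaves a function $w\in L^2$ with $(H-E)w$ rapidly decreasing. We continue with $w$ for $t=1,2,\dots$, integrating from infinity. No oscillating term can reappear, and Eq.~(\ref{form}) follows.

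We call a rapidly decreasing solution with $0\le E\le E_1$ a bound state. By Eqs.~(\ref{apriori}) and (\ref{grad}) and Rellich's theorem, the normalized bound states form a relatively compact set in $L^2$. They therefore span a space of finite dimension, possibly zero. Let $\Pi$ be the projector on this space. The operator $H-(E_1+1)\Pi$ has no bound state in the interval. Its tempered solutions are the functions $(1-\Pi)\Psi$, where $\Psi$ is a tempered solution for $H$, so their asymptotic coefficients are the same. Equations (\ref{g}), (\ref{flux}), (\ref{apriori}) and (\ref{form}) remain true for this operator, for each given $U$. In the rest of this section we may thus assume that there is no bound state.

The last step is to invert the map
\begin{equation}
\cA(E)(\beta,w)=\sum_c\beta_c\,g_c^+(E)+(H-E)w ,
\end{equation}
which is $H-E$ acting on $\sum_c\beta_c\Phi_c^++w$. For $s\ge s_0$, $\|w\|_{s-2}<\infty$ and $0\le E\le E_1$, we have
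\begin{equation}\label{main}
|\beta|+\|w\|_{s-2}\le C_s\,\|\cA(E)(\beta,w)\|_s .
\end{equation}
Otherwise, by Eq.~(\ref{apriori}), there would be a sequence of triples $(E,\beta,w)$ with $|\beta|+\|w\|_0=1$, with $\|w\|_{s-2}$ bounded, and with $\|\cA(E)(\beta,w)\|_s\to0$. By compactness, a subsequence would converge to a solution $\Psi=\sum_c\beta_c\Phi_c^++w$ with $|\beta|+\|w\|_0=1$. Its remainder $w$ is rapidly decreasing by Eq.~(\ref{apriori}). Now $0=\omega(\Psi,\Psi)=2i|\beta|^2$, so $w$ would be a bound state, which is a contradiction.

Equation (\ref{main}) shows that $\cA(E)$ is injective and has closed range in the space $\|g\|_s<\infty$. Let $E>0$, and let $\Psi$, with $\|\Psi\|_{-s}<\infty$, be orthogonal to this range. Then $(H-E)\Psi=0$ and $\omega(\Phi_c^+,\Psi)=0$ for all $c$. In Eq.~(\ref{form}) we therefore have $\beta=0$, and $\omega(\Psi,\Psi)=0$ gives $\alpha=0$. Since there is no bound state, $\Psi=0$, and $\cA(E)$ is onto. It is also onto at $E=0$, as follows from Eq.~(\ref{main}) by taking a weak limit $E\to0$.

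The inverse $\cG(E)$ preserves rapid decrease, with bounds uniform in $E$, and satisfies
\begin{equation}
\cG(\tilde E)-\cG(E)=-\cG(\tilde E)\,[\cA(\tilde E)-\cA(E)]\,\cG(E).
\end{equation}
The bracket maps $(\beta,w)$ to $\sum_c\beta_c[g_c^+(\tilde E)-g_c^+(E)]-(\tilde E-E)w$, which is smooth in the energies by Eq.~(\ref{g}). Let $g(E)$ be smooth in every norm $\|\cdot\|_s$. The identity shows first that $\cG g$ is continuous in every such norm, and then that it is differentiable, with
\begin{equation}
\partial_E(\cG g)=\cG\,[\,\partial_Eg-(\partial_E\cA)\,\cG g\,].
\end{equation}
The right side is again $\cG$ applied to a rapidly decreasing function. By induction, $\cG g$ has derivatives of all orders on $[0,E_1]$.

We apply this to $g=g_c^-$ and denote the components of $\beta$ by $\cS_{c'c}$. This gives the exact solutions
\begin{equation}\label{Psi}
\Psi_c=\Phi_c^--\sum_{c'=0}^N\cS_{c'c}(E)\,\Phi_{c'}^+-w^{(c)},\qquad w^{(c)}\text{ rapidly decreasing}.
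\end{equation}
The relations $\omega(\Psi_c,\Psi_{c'})=0$ and Eq.~(\ref{flux}) give $\cS^\dagger\cS=1$. We have thus proved that \emph{$\cS(E)$ is unitary and infinitely differentiable on the closed interval $0\le E\le E_1$}.

\section{Results}

As in close-coupling calculations, we define the physical $S$ matrix at $E>0$ by the asymptotic form of the stationary solutions. The solution which describes reaction (\ref{reac}) has no incoming wave in the product channels. By Eqs.~(\ref{form}) and (\ref{main}) it is a multiple of $\Psi_0$, up to a bound state. Its radial function in the entrance channel is therefore proportional to
\begin{equation}\label{u}
u=u^--\cS_{00}\,u^+ .
\end{equation}
We define reflection and transmission amplitudes for the one-dimensional equation (\ref{rad}) by
\begin{equation}
u^+-\cR\,u^-\simeq\cT\,k^{-1/2}e^{ikR}\quad(R\to\infty),\qquad|\cR|^2+|\cT|^2=1 .
\end{equation}
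The Wronskian of $u$ with this solution is $2i(1-\cR\cS_{00})$. The coefficient of $k^{-1/2}e^{-ikR}$ in $u$ is thus $(1-\cR\cS_{00})/\cT$. Dividing $\Psi_0$ by it, we find
\begin{equation}\label{fact}
S_{f0}(E)=\frac{\cT(E)}{1-\cR(E)\,\cS_{00}(E)}\ \cS_{f0}(E),\qquad 0<E\le E_1 ,
\end{equation}
with the phase conventions of Eq.~(\ref{Phif}). This holds for every $J$ and every $U$ satisfying Eq.~(\ref{U}), with no further assumption. All threshold singularities are in $\cR$ and $\cT$, which are the same for all final states. The total transfer probability is
\begin{equation}\label{P}
P_J=\frac{(1-|\cR|^2)(1-|\cS_{00}|^2)}{|1-\cR\cS_{00}|^2}.
\end{equation}
This has the form used in quantum defect models \cite{Gao,Jach}. Here it is an identity for the three-body Hamiltonian, with the potential $V$ constructed above and a matrix $\cS$ proved to be smooth.

The common factor cancels from the relative populations. Wherever transfer occurs, they are
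\begin{equation}\label{pop}
p_f(E)=\frac{|S_{f0}|^2}{P_J}=\frac{|\cS_{f0}(E)|^2}{1-|\cS_{00}(E)|^2}.
\end{equation}
To pass to the threshold we need the zero-energy solution to carry some flux into the products, that is,
\begin{equation}\label{cond}
|\cS_{00}(0)|<1 .
\end{equation}
This condition fails only if all $N$ amplitudes $\cS_{f0}(0)$ vanish together, and $N=36$ already for $J=0$. When it holds, \emph{every $p_f$ is infinitely differentiable at $E=0$}:
\begin{equation}\label{taylor}
p_f(E)=p_f(0)+p_{f,1}E+\dots+p_{f,j}E^j+O(E^{j+1})\qquad\text{for all }j .
\end{equation}
No odd power of $k$ and no logarithm occurs at any order. The same is true of the normalized coherences $S_{f0}\overline{S_{f'0}}/P_J$. A resonance produced by the denominator of Eq.~(\ref{P}) does not appear in these quantities either.

The only special property of the entrance channel used here is that it is the sole channel opening at $E=0$ for the given $J$. The absence of threshold structure in the $\ell$ distribution of Ref.~\cite{Dupa} therefore does not depend on a selection rule. It holds in every partial wave. It also holds for the division of the flux between $n=5$ and $n=6$, which that rule does not constrain.

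We now derive the threshold expansion of $P_J$ for the bare nucleus. We write $V=J(J+1)/R^2+v$, where $v=-b^2/R^4+O(R^{-6})$. Let $\varphi=R^{-J}e_J(kR)$ be the outgoing solution for $v=0$, normalized by $e_J(0)=1$. Then
\begin{equation}
e_J(x)=1+i\delta_{J0}\,x+\frac{x^2}{2(2J-1)}+O(x^3),\qquad\varphi\simeq\frac{(-ik)^Je^{ikR}}{(2J-1)!!}\quad(R\to\infty).
\end{equation}
The incoming flux of the function (\ref{u}) is determined by the Jost function
\begin{equation}\label{F}
F(k)=\lim_{R\to\infty}(u\varphi'-u'\varphi)=(u\varphi'-u'\varphi)_{R=1}-\int_1^\infty v\,u\,\varphi\,dR ,
\end{equation}
in terms of which
\begin{equation}\label{PF}
P_J=\frac{4k^{2J+1}\,(1-|\cS_{00}|^2)}{[(2J-1)!!]^2\,|F(k)|^2}.
\end{equation}

By Section II, the data of $u$ at $R=1$ are smooth in $E$. Put $\zeta(R)=R/(1+kR)$. One has $|\varphi|\le C\zeta^{-J}$, and the free Volterra kernel is bounded by $C\zeta(R)^{J+1}\zeta(\tilde R)^{-J}$ for $\tilde R\le R$ \cite{Newt}. Since $R|v|$ is integrable, Gronwall's inequality gives $|u|\le C\zeta^{J+1}$. The region $R>1/k$ thus contributes $O(k^2)$ to Eq.~(\ref{F}).

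For $R\le1/k$, the same argument applied to the differentiated equation gives $|\partial_E^pu|\le CR^{J+1+2p}$. Hence $u=u_0+k^2u_1+O(k^4R^{J+5})$. The zero-energy equations $-u_0''+Vu_0=0$ and $-u_1''+Vu_1=(1-\partial_EV)u_0$ give
\begin{equation}
u_0=a_0R^{J+1}+O(R^J),\qquad u_1=-\frac{a_0R^{J+3}}{2(2J+3)}+O(R^{J+2}),
\end{equation}
with a constant $a_0$. For $J=0$ we have more precisely $u_0=a_0R+a_1+O(1/R)$ and $u_0'=a_0+O(R^{-2})$. Therefore
\begin{equation}
u\varphi=\frac{u_0}{R^J}+i\delta_{J0}\,kR\,u_0+\frac{2a_0k^2R^3}{(2J-1)(2J+3)}+O(k^2R^2+k^3R^4).
\end{equation}
We insert this in Eq.~(\ref{F}). The remainder contributes $O(k^2)$, and the third term produces a logarithm. The integrals of the first two terms can be extended to infinity with an error $O(k^2)$. Combined with the boundary term, they give the limits at infinity of the Wronskians of $u_0$ with $R^{-J}$ and, for $J=0$, with $ikR$. We obtain
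\begin{equation}\label{Fexp}
F(k)=-(2J+1)a_0+i\delta_{J0}\,a_1k-\frac{2a_0b^2k^2\ln(kb)}{(2J-1)(2J+3)}+O(k^2).
\end{equation}

The conserved flux of $u_0$ is $\text{Im}(\bar u_0u_0')=|\cS_{00}(0)|^2-1$. If $a_0$ were zero, $u_0$ would be a multiple of the real solution which behaves as $R^{-J}$, and its flux would vanish. Condition (\ref{cond}) thus implies $a_0\ne0$, so it also excludes a zero-energy resonance. For $J=0$ the flux equals $\text{Im}(\bar a_1a_0)$. Substituting in Eq.~(\ref{PF}), we find under condition (\ref{cond})
\begin{equation}\label{law}
P_J=c_Jk^{2J+1}\left[1-\delta_{J0}\,\frac{c_0k}{2}-\frac{4\,(kb)^2\ln(kb)}{(2J-1)(2J+1)(2J+3)}+O(k^2)\right],
\end{equation}
where $c_J=4(1-|\cS_{00}(0)|^2)/[(2J+1)!!\,|a_0|]^2>0$. The power is Wigner's \cite{Wign}, and the logarithmic term is the one known for a model polarization potential \cite{OMal}. Equation (\ref{law}) establishes both for the rearrangement in the full Coulomb problem.

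For $J=0$ and $E=10^{-2}$ eV, we have $kb\simeq0.35$ and the logarithmic term is about $-0.17$. Although the $O(k^2)$ term has not been evaluated, this is consistent with the range of the Wigner law found in Ref.~\cite{Dupa}. That calculation also supports condition (\ref{cond}) for $J=0$. If the condition failed, we would have $\cS_{f0}=O(k^2)$. Since $a_0$ and $a_1$ cannot both vanish, Eqs.~(\ref{PF}) and (\ref{Fexp}) would give $P_0=O(k^3)$, whereas the computed probability is proportional to $k$.

Finally we consider screening. We mark with a superscript $U$ the quantities of the screened problem, and keep the plain symbols for $U=0$. Let $I\subset[0,E_1]$ be a closed set containing none of the finitely many bound-state energies of the unscreened problem. Then, for every $j$,
\begin{equation}\label{scr}
\sup_{E\in I}\,\big|\cS^U_{c'c}(E)-\cS_{c'c}(E)\big|\le C_j\,R_s^{-j},
\end{equation}
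with the same constant for all potentials satisfying Eq.~(\ref{U}).

To prove this, recall from Eq.~(\ref{N}) that $A$, $B$ and $V$ depend locally on $U$, and that $u^\pm$ are fixed at $R=1$. The difference $g_c^{\pm U}-g_c^\pm$ therefore vanishes for $\rho<R_s$. By Eq.~(\ref{g}) it is $O(R_s^{-j})$ in every norm. Let $w^U$ and $w$ be the remainders in Eq.~(\ref{Psi}). Equation (\ref{apriori}), which is uniform in $U$, and the unitarity of $\cS^U$ give
\begin{equation}
\|Uw^U\|_s\le M_0R_s^{-j}\|w^U\|_{s+j-2}\le CR_s^{-j}\left(1+\|w^U\|_0\right).
\end{equation}
We subtract the Schr\"odinger equations for $\Psi_c^U$ and $\Psi_c$ and apply Eq.~(\ref{main}) for $U=0$. Its proof holds on $I$ without modifying $H$. This yields
\begin{equation}
\big|\cS^U_{c'c}-\cS_{c'c}\big|+\|w^U-w\|_{s-2}\le CR_s^{-j}\left(1+\|w^U\|_0\right).
\end{equation}
For large $R_s$ this inequality bounds $\|w^U\|_0$, and Eq.~(\ref{scr}) follows. For bounded $R_s$, Eq.~(\ref{scr}) follows from unitarity.

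In particular, suppose that condition (\ref{cond}) holds and that there is no bound state exactly at threshold. Then, on a fixed interval starting at $E=0$,
\begin{equation}
\big|p_f^U(E)-p_f(0)\big|\le C\,E+C_j\,R_s^{-j},
\end{equation}
where $C$ belongs to the bare nucleus. Screening enters the radial equation (\ref{rad}) at first order, and it affects the rate through $\cR$ and $\cT$. Its effect on the final-state distribution of each partial wave is smaller than any power of $1/R_s$. It can still change the distribution summed over $J$, through the weights $(2J+1)P_J$.

\section{Conclusions}

For the nonrelativistic three-body Coulomb Hamiltonian, the amplitudes of reaction (\ref{reac}) factorize exactly in every partial wave, from zero energy up to the $(\mu\mO)_{n=9}$ threshold. One factor carries all the singular behavior at $E=0$ and is common to all final states. The other is smooth in the energy and insensitive to distant potentials in the entrance channel. Under condition (\ref{cond}), the Wigner law with its first two corrections and the regularity of the final-state populations follow. These properties had been observed numerically for $J=0$ or obtained from models. The proof applies to any masses and any $Z>1$, provided that no product threshold coincides with the entrance threshold.

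Several questions are not settled by this analysis. Condition (\ref{cond}) is not proved for the physical masses. The constants in the bounds have not been evaluated, and they are not shown to be uniform in $J$. Screening has been represented only by a potential acting on the reactants. The values of $c_J$ and $p_f(0)$ must still come from numerical work. So must the shape of the $\ell$ distribution and its approximate constancy up to 1 keV, for which the selection rule of Ref.~\cite{Dupa} remains the available explanation.

\end{document}
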